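\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\scal}{\operatorname{scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ginit}{g_{\textup{init}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Cie}[1]{\mathcal{C}^{#1}_{\textup{ie}}}

\begin{document}

\title[The edge Yamabe flow without Schauder estimates]
{The edge Yamabe flow without parabolic Schauder estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

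\subjclass[2020]{53E99; 53C18; 58J35}

\begin{abstract}
We give an elementary proof of the theorem of Bahuaud and Vertman on the normalized
Yamabe flow of a feasible incomplete edge metric: the flow has a unique short-time
solution in the edge H\"older class, and for negative initial scalar curvature it exists
for all time and converges to a metric of constant negative scalar curvature. Replacing
the Laplacian by its Yosida approximation turns the flow into an ordinary differential
equation, whose first two time derivatives obey a maximum principle. One elliptic
estimate, proved here, then gives all the regularity at the edge. The proof needs no
heat kernel and no linear parabolic theory on the singular space, and it assumes only
that the initial scalar curvature and its Laplacian are bounded.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main result}\label{intro}

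Let $(M,\ginit)$ be a Riemannian manifold of finite volume and dimension $m\geq 3$.
Its normalized Yamabe flow is the conformal deformation
\begin{equation}\label{NYF}
\partial_\tau \widetilde g=\bigl(\rho(\widetilde g)-\scal(\widetilde g)\bigr)\,\widetilde g,
\qquad \widetilde g(0)=\ginit,
\end{equation}
where $\rho$ stands for the mean value of the scalar curvature. Hamilton proposed this
flow as a way to find metrics of constant scalar curvature. On a closed manifold it
exists for all time, and in the scalar negative case Ye \cite{Ye} showed that it
converges. The survey \cite{Brendle} describes the other cases. \medskip

Bahuaud and Vertman \cite{BV1,BV2} extended the negative case to compact spaces with an
incomplete edge. Near the edge their metrics are perturbations of
\[ dx^2+x^2g^F+\phi^*g^B, \]
a bundle of cones over a base $B$ with an $n$-dimensional link $F$. They are assumed to
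be \emph{feasible}, which includes the condition that the first non-zero eigenvalue
$\lambda_0$ of the link exceeds $n$. The conformal factor is sought in the space
$\Cie{2+\alpha}$ of functions that are H\"older continuous together with their first
derivatives in space and time and their Laplacian. Both notions are recalled in
\S\ref{geometry}. The purpose of this paper is to give a short, self-contained proof of
the main theorem of \cite{BV2}.

\subsection{Statement of the main result}
Throughout, $\Delta=\operatorname{div}\nabla$ is the Laplacian of $\ginit$, acting on
distributions in the smooth part $M$, and $S_0=\scal(\ginit)$.

\begin{thm}\label{main}
Let $(M,\ginit)$ be a feasible incomplete edge space of dimension $m\geq3$ such that
$S_0$ and $\Delta S_0$ are bounded. Let $\alpha\in(0,1)$ satisfy
\begin{equation}\label{alpha}
(1+\alpha)(n+\alpha)<\lambda_0 .
\end{equation}
\begin{enumerate}
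\item[(i)] For some $T>0$ the flow \eqref{NYF} has a solution
$\widetilde g=\widetilde u^{\,4/(m-2)}\ginit$ with positive
$\widetilde u\in\Cie{2+\alpha}(M\times[0,T])$. For every $T>0$ there is at most one
such solution.
\item[(ii)] If $S_0<0$, then the solution exists for every $T$. As $\tau\to\infty$,
the function $\widetilde u(\tau)$ converges exponentially in $\Cie{2+\alpha}(M)$ to a
positive limit, and the limit metric has constant negative scalar curvature.
\end{enumerate}
\end{thm}

The theorem of \cite{BV2} assumes $S_0\in\Cie{4+\sigma}$, so that $S_0$, $\Delta S_0$
and $\Delta^2S_0$ are in particular H\"older continuous, and it asserts existence,
uniqueness and convergence for some $\alpha\in(0,\sigma)$. Since $\lambda_0>n$,
condition \eqref{alpha} holds for all small $\alpha$, and so Theorem \ref{main}
contains that result. As in \cite{BV2}, the words positive and negative refer to the
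compact space, edge included. Remark \ref{weak-sign} shows that (ii) remains true if
$S_0$ is negative only away from the edge. \medskip

We mostly work with the unnormalized flow $\partial_tg=-\scal(g)\,g$. Put
\[ \kappa=\frac{m-2}{4},\qquad N=\frac{m+2}{m-2}=1+\frac1\kappa,\qquad
L=-\frac{m-1}{\kappa}\,\Delta+S_0 . \]
The metric $g=u^{1/\kappa}\ginit$ has scalar curvature $S=u^{-N}Lu$, and the flow
becomes $\partial_tu=-\kappa Su$, that is,
\begin{equation}\label{YF}
u^{N-1}\partial_tu=-\kappa Lu,\qquad u(0)=1 .
\end{equation}
The proof of Theorem \ref{main} has four steps.

\begin{enumerate}
\item[1)] We establish two linear facts. The resolvent $J_\vep=(1-\vep\Delta)^{-1}$
preserves order (\S\ref{resolvent-section}), and a bounded function with bounded
Laplacian lies in $\Cie{1+\alpha}$ (\S\ref{regularity-section}). \medskip

\item[2)] Uniqueness follows from one integration by parts (\S\ref{unique-section}).
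\medskip

\item[3)] In \eqref{YF} we replace $\Delta$ by the bounded operator $\Delta J_\vep$.
The result is an ordinary differential equation along which the scalar curvature still
satisfies its usual evolution equation. This bounds $u$ and $\partial_tu$ independently
of $\vep$, and one more differentiation bounds $\partial_t^2u$
(\S\ref{uniform-section}). \medskip

\item[4)] By the equation, a bound on $\partial_t^2u$ is a bound on
$\Delta\partial_tu$. Hence step 1 applies to both $u$ and $\partial_tu$. Letting
$\vep\to0$ gives a solution in $\Cie{2+\alpha}$ on the whole time interval at once
(\S\ref{existence-section}), and the same bounds give convergence
(\S\ref{convergence-section}).
\end{enumerate}
\medskip

We end with a comparison to earlier work. The proof in \cite{BV2} rests on the
microlocal heat kernel construction of Mazzeo and Vertman \cite{MV}, on the parabolic
Schauder estimates and short-time existence derived from it in \cite{BV1}, on a
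parametrix for variable coefficients, and on a pointwise maximum principle at the edge.
Lye and Vertman \cite{LV} take such Schauder estimates as an axiom in their study of
the positive case, and Shao \cite{Shao} obtains local solutions on incomplete manifolds
from maximal regularity. The shortest construction of the flow known to us is that of
Carron, Lye and Vertman \cite[\S2]{CLV}. It combines a Sobolev inequality, analyticity
of Markov semigroups on $L^p$ and the abstract theory of fully nonlinear parabolic
equations. It covers more general spaces and rougher curvature than we do, but it
produces a local solution in an $L^p$ Sobolev class. To reach Theorem \ref{main} from
there one would still have to prove H\"older regularity up to the edge and up to $t=0$,
continue the solution, and show convergence. Our proof uses none of these tools. Besides
basic functional analysis, it quotes only the two Euclidean facts in \S\ref{classical}.
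The elliptic Yamabe problem on stratified spaces is treated in \cite{ACM1}. \medskip

Several ideas are borrowed. The operator $\Delta J_\vep$ is Yosida's \cite{Yosida}.
The maximum principle for the scalar curvature is standard on closed manifolds
\cite{Chow,Ye}, and its use to bound $\partial_tu$ without Krylov--Safonov estimates is
an observation of \cite{BV2}. For the Ricci flow on conical surfaces, Yin \cite{Yin}
bounds time derivatives first and then reads off spatial regularity from the Poisson
equation. We follow that order, and like him we obtain uniqueness from an energy
estimate. Section \ref{regularity-section} is an instance of Campanato's method
\cite{Campanato}; related estimates on singular spaces appear in \cite{ACM2,dBE,GY}.
What we add is a regularization that preserves the evolution equations exactly, so that
the a priori estimates themselves construct the flow.

\section{Edge spaces and their H\"older classes}\label{geometry}

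\subsection{Feasible edge metrics}
Let $M$ be the interior of a compact manifold $\widetilde M$ whose boundary fibres,
$\phi:\partial\widetilde M\to B$, with closed base $B$ of dimension $b\geq0$ and closed
fibre $F$ of dimension $n\geq1$. Thus $m=1+b+n$. Fix a collar
$[0,1)_x\times\partial\widetilde M$, a metric $g^B$ on $B$, and a symmetric $2$-tensor
$g^F$ on $\partial\widetilde M$ whose restriction $g^F_y$ to the fibre over each
$y\in B$ is a metric. Put $\overline g=dx^2+x^2g^F+\phi^*g^B$.

\begin{defn}[{\cite[\S2.1]{BV2}}]\label{feasible}
A smooth metric on $M$ is a \emph{feasible incomplete edge metric} if it equals
$\overline g+h$ on the collar, where
\begin{enumerate}
\item[(i)] $h$ is smooth up to the boundary and $|h|_{\overline g}=O(x^2)$;
\item[(ii)] $\phi$ is a Riemannian submersion from $g^F+\phi^*g^B$ to $g^B$, with
isospectral fibres;
\item[(iii)] the first non-zero eigenvalue $\lambda_0$ of the fibres satisfies
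$\lambda_0>n$.
\end{enumerate}
\end{defn}

We take the fibres to be connected. This is arranged, without changing $(M,\ginit)$,
by replacing $B$ with the finite cover whose points are the components of the fibres.
The metric completion $\Mbar=M\cup B$ is compact and is obtained from $\widetilde M$
by collapsing the fibres.

Trivialize $\phi$ locally, and let $y$ and $z$ be coordinates on $B$ and $F$. In the
coframe $dx,\,dy^a,\,x\,dz^i$ the coefficients of $\ginit$ are smooth up to $x=0$, and
at $x=0$ they are those of $dx^2+g^B+x^2g^F_y$. This and (iii) are all we use from
Definition \ref{feasible}. In particular the volume form is $x^n$ times a smooth
positive density, and $\nabla y^a$ and $\nabla x-\partial_x$ are smooth combinations of
$x\partial_x,\partial_y,\partial_z$. Taking divergences gives
\begin{equation}\label{coordinates}
\Delta y^a=O(1),\qquad \Delta x=n/x+O(1).
\end{equation}

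\subsection{Function spaces}
In these coordinates the Riemannian distance $d_M$ is comparable to
\begin{equation}\label{distance}
\bigl(|x-x'|^2+|y-y'|^2+(x+x')^2|z-z'|^2\bigr)^{1/2}.
\end{equation}
Following \cite{BV2}, let $\Cie{\alpha}(M\times[0,T])$ be the space of bounded
functions with
\[ |u(p,t)-u(p',t')|\leq C\bigl(d_M(p,p')^\alpha+|t-t'|^{\alpha/2}\bigr). \]
Fix a finite atlas of $\widetilde M$. The letter $X$ stands for any of the vector
fields $\partial_x$, $\partial_{y^a}$, $x^{-1}\partial_{z^i}$ in a boundary chart, and
for any coordinate field in an interior chart. Then
\[ \Cie{1+\alpha}=\{u : u,\,Xu\in\Cie{\alpha}\},\qquad
\Cie{2+\alpha}=\{u : u,\,Xu,\,\Delta u,\,\partial_tu\in\Cie{\alpha}\}, \]
with the natural norms $\|\cdot\|_{1+\alpha}$ and $\|\cdot\|_{2+\alpha}$. The
time-independent elements form the spaces $\Cie{k+\alpha}(M)$. We also need
\[ \cD=\{f\in L^\infty(M):\Delta f\in L^\infty(M)\},\qquad
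\|f\|_{\cD}=\|f\|_\infty+\|\Delta f\|_\infty . \]
No further condition is imposed at the edge, so bounds on $\|f\|_{\cD}$ pass to uniform
limits. From now on $S_0\in\cD$, and $\alpha\in(0,1)$ satisfies \eqref{alpha}.

\subsection{Two classical facts}\label{classical}
We use the following without proof.
\begin{enumerate}
\item[(A)] Let $g$ be a smooth metric on an open set $\Omega\subset\R^m$, and let
$\Omega'\Subset\Omega$. If $w$ and $\Delta_gw$ are bounded, then
$w\in W^{2,p}_{\textup{loc}}$ for all $p<\infty$, and
\[ \|w\|_{C^{1,\alpha}(\Omega')}\leq
C\bigl(\|w\|_{L^2(\Omega)}+\|\Delta_gw\|_{L^\infty(\Omega)}\bigr). \]
The constant depends on $g$ only through $C^1$ bounds for $g$ and $g^{-1}$. See
\cite[Theorems 8.17, 8.32 and Chapter 9]{GT}.
\item[(B)] A linear subspace of $\R^m$ of codimension at least two is removable for
bounded harmonic and bounded subharmonic functions. See \cite[\S5.2]{AG}.
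\end{enumerate}

\section{A maximum principle for the resolvent}\label{resolvent-section}

The edge has codimension at least two, and so it causes no loss in the following
integration by parts.

\begin{lemma}\label{energy}
Let $U\subset\Mbar$ be open, let $f$ and $\Delta f$ be bounded on $U\cap M$, and let
$\zeta$ be Lipschitz with compact support in $U$. Then
\[ \int_M|d(\zeta f)|^2\leq\int_Mf^2|d\zeta|^2-\int_M\zeta^2f\Delta f . \]
In particular $\int_Mf\Delta f\leq0$ for every $f\in\cD$.
\end{lemma}

\begin{proof}
If $\zeta$ vanishes near the edge, equality holds, because
$|d(\zeta f)|^2=f^2|d\zeta|^2+\langle df,d(\zeta^2f)\rangle$. In general apply this to
$\chi_j\zeta$, where $\chi_j=\min\{1,(2+j^{-1}\log x)_+\}$ on the collar and $\chi_j=1$
elsewhere. Since $n\geq1$,
\[ \int_M|d\chi_j|^2\leq\frac{C}{j^2}\int_{e^{-2j}}^{e^{-j}}x^{n-2}\,dx\leq\frac Cj . \]
So the right hand side converges as $j\to\infty$, and Fatou's lemma applies on the
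left. For the last assertion take $\zeta=1$.
\end{proof}

\begin{prop}\label{resolvent}
For $\vep>0$ the map $1-\vep\Delta:\cD\to L^\infty(M)$ is bijective. Its inverse
$J_\vep$ satisfies $\inf f\leq J_\vep f\leq\sup f$.
\end{prop}

\begin{proof}
Injectivity follows from Lemma \ref{energy}. Let $H^1=\{v: v,\,dv\in L^2(M)\}$. Given
$f\in L^\infty$, the Riesz representation theorem provides $v\in H^1$ with
\[ \int_M v\varphi+\vep\langle dv,d\varphi\rangle=\int_Mf\varphi
\qquad\text{for all }\varphi\in H^1 . \]
Choosing $\varphi=(v-c)_+$ with $c=\sup f$ gives
$\int\varphi^2\leq\int(f-c)\varphi\leq0$. Hence $v\leq\sup f$, and likewise
$v\geq\inf f$. Finally $\Delta v=(v-f)/\vep$ is bounded, so $v\in\cD$.
\end{proof}

\section{Elliptic regularity at the edge}\label{regularity-section}

This section contains the only estimate in which the condition $\lambda_0>n$ plays a
role.

\begin{thm}\label{regularity}
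There is a constant $C$ such that $\|f\|_{1+\alpha}\leq C\|f\|_{\cD}$ for all
$f\in\cD$. In particular $f$ extends to $\Mbar$ with Lipschitz constant at most
$C\|f\|_{\cD}$.
\end{thm}

We shall show that near each $q\in B$ the function $f$ is affine in $y$ up to an error
of order $1+\alpha$. After an affine change of the variable $y$ we may assume that
$q=0$ and $g^B(q)=|dy|^2$. Define
\begin{gather*}
g_q=dx^2+|dy|^2+x^2g^F_q,\qquad D_r=\{x>0,\ x^2+|y|^2<r^2\}\times F,\\
[w]_r=\Bigl(r^{-m}\int_{D_r}|w|^2\,d\!\vol_{g_q}\Bigr)^{1/2}.
\end{gather*}
There is a small $r_0\in(0,1)$ such that
\begin{equation}\label{close}
|\ginit-g_q|_{g_q}\leq Cr\quad\text{on }D_r,\qquad r\leq r_0 .
\end{equation}
Since $B$ is compact, $r_0$ and all constants below can be chosen independently of $q$.
By \eqref{alpha} we may fix $\mu\in(1+\alpha,2)$ with
$\delta:=\lambda_0-\mu(\mu+n-1)>0$.

\subsection{Harmonic functions on the model edge}

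\begin{lemma}\label{model}
Let $v$ be bounded and $g_q$-harmonic on $D_r$. Then there is an affine function $\ell$
of $y$ such that
\[ r|d\ell|\leq C[v]_r,\qquad [v-\ell]_{\theta r}\leq C\theta^\mu[v]_r
\quad\text{for }0<\theta\leq\tfrac14 . \]
\end{lemma}

\begin{proof}
By scaling assume $r=1$ and $[v]_1=1$. Give $F$ the normalized volume measure of
$g^F_q$ and set
\[ \bar v=\int_Fv,\qquad v^\perp=v-\bar v,\qquad \psi=\|v^\perp\|_{L^2(F)} . \]
Regard $\bar v(x,y)$ and $\psi(x,y)$ as functions on the unit ball of
$\R^{n+1}\times\R^b$, with $x$ the radial variable of the first factor. Their $L^2$
norms there are at most $C$. On such functions the Euclidean Laplacian is
$\Delta_E=\partial_x^2+\frac nx\partial_x+\Delta_y$, while
$\Delta_{g_q}=\Delta_E+x^{-2}\Delta_F$. Therefore, for $x>0$,
\[ \Delta_E\bar v=0,\qquad
\tfrac12\Delta_E\psi^2=\int_F|d_{x,y}v^\perp|^2+\frac1{x^2}\int_F|d_Fv^\perp|^2
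\geq\int_F|d_{x,y}v^\perp|^2+\frac{\lambda_0}{x^2}\,\psi^2 . \]
By (B), $\bar v$ extends harmonically and $\psi^2$ subharmonically across $x=0$. The
mean value property now bounds $\psi$, and the first two derivatives of $\bar v$, by a
constant $C_0$ on the ball of radius $\frac12$. Let $\ell$ be the first order Taylor
polynomial of $\bar v$ at the origin. By rotational symmetry it depends only on $y$,
and $|\bar v-\ell|\leq C(x^2+|y|^2)$. Since $\mu<2$, it remains to prove
$\psi\leq Cx^\mu$ on the ball of radius $\frac14$.

Where $\psi>0$, Cauchy--Schwarz gives $|d\psi|^2\leq\int_F|d_{x,y}v^\perp|^2$, and
hence $\Delta_E\psi\geq\lambda_0x^{-2}\psi$. Fix $|y_0|<\frac14$ and $\eta>0$. On
$\Omega=\{x>0,\ x^2+|y-y_0|^2<\frac1{16}\}$ consider
\[ \Psi=16\,C_0\bigl(Kx^\mu+|y-y_0|^2\bigr)+\eta\log(1/x),\qquad K=1+2b/\delta . \]
As $\Delta_E\log(1/x)=(1-n)x^{-2}\leq0$, we have
\[ \Delta_E\Psi-\lambda_0x^{-2}\Psi\leq16\,C_0\bigl(2b-K\delta x^{\mu-2}\bigr)\leq0 . \]
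Moreover $\Psi\geq C_0\geq\psi$ on the spherical part of $\partial\Omega$ and near
$x=0$. At a positive interior maximum of $\psi-\Psi$ we would have
$0\geq\Delta_E(\psi-\Psi)\geq\lambda_0x^{-2}(\psi-\Psi)>0$. Thus $\psi\leq\Psi$ on
$\Omega$. Letting $\eta\to0$ and putting $y=y_0$ gives $\psi(x,y_0)\leq16\,C_0Kx^\mu$.
\end{proof}

\subsection{Comparison with the model}

\begin{lemma}\label{step}
There are $\theta\in(0,\frac18]$ and $C$ with the following property. If $r\leq r_0$,
and $w$ is bounded with $|\Delta w|\leq\Lambda$ on $D_r$, then some affine function
$\ell$ of $y$ satisfies
\[ r|d\ell|\leq C\bigl([w]_r+r^2\Lambda\bigr),\qquad
[w-\ell]_{\theta r}\leq\theta^{1+\alpha}[w]_r+C\bigl(r[w]_r+r^2\Lambda\bigr). \]
\end{lemma}

\begin{proof}
Lemma \ref{energy}, with a cutoff equal to $1$ on $D_{r/2}$, gives
\begin{equation}\label{caccioppoli}
[dw]_{r/2}\leq C\bigl(r^{-1}[w]_r+r\Lambda\bigr).
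\end{equation}
Let $H^1_0$ be the closure of $C_c^\infty(D_{r/2})$ in the $H^1$ norm. Integrating
$\partial_x(x^{n+1}\varphi^2)$ and using Cauchy--Schwarz shows that
\begin{equation}\label{poincare}
[\varphi]_{r/2}\leq r\,[d\varphi]_{r/2},\qquad\varphi\in H^1_0 .
\end{equation}
Hence the Dirichlet energy of $g_q$ has a unique minimizer $v$ in $w+H^1_0$. It is
$g_q$-harmonic, and it is bounded because truncation at $\pm\sup|w|$ does not increase
the energy. Put $\varphi=w-v$. Test the equation for $v$ with $\varphi$, then pass from
$g_q$ to $\ginit$ by \eqref{close} and integrate by parts. This yields
\[ [d\varphi]_{r/2}^2
=(r/2)^{-m}\int_{D_{r/2}}\langle dw,d\varphi\rangle_{g_q}\,d\!\vol_{g_q}
\leq Cr\,[dw]_{r/2}[d\varphi]_{r/2}+C\Lambda[\varphi]_{r/2}. \]
Together with \eqref{poincare} and \eqref{caccioppoli} we get
\[ [w-v]_{r/2}\leq Cr^2\bigl([dw]_{r/2}+\Lambda\bigr)
\leq C\bigl(r[w]_r+r^2\Lambda\bigr). \]
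In particular $[v]_{r/2}\leq C([w]_r+r^2\Lambda)$. Lemma \ref{model}, applied to $v$ on
$D_{r/2}$, provides $\ell$ with the stated bound on $d\ell$ and with
\[ [w-\ell]_{\theta r}\leq C_1\theta^\mu[w]_r
+C\theta^{-m/2}\bigl(r[w]_r+r^2\Lambda\bigr),\qquad 0<\theta\leq\tfrac18 . \]
Since $\mu>1+\alpha$, we can fix $\theta$ so that $C_1\theta^\mu\leq\theta^{1+\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regularity}]
Let $\|f\|_{\cD}=1$, $r_k=\theta^kr_0$ and $\ell_0=0$. Given the affine function
$\ell_k(y)$, put
\[ a_k=r_k^{-1-\alpha}[f-\ell_k]_{r_k},\qquad \Lambda_k=1+|d\ell_k| . \]
By \eqref{coordinates} we have $|\Delta(f-\ell_k)|\leq C\Lambda_k$. Apply Lemma
\ref{step} to $f-\ell_k$ on $D_{r_k}$ and set $\ell_{k+1}=\ell_k+\ell$. Then
\[ a_{k+1}\leq a_k+C\bigl(r_ka_k+r_k^{1-\alpha}\Lambda_k\bigr),\qquad
|d\ell_{k+1}-d\ell_k|\leq C\bigl(r_k^\alpha a_k+r_k\Lambda_k\bigr). \]
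So each step multiplies $a_k+\Lambda_k$ by at most $1+C(r_k^\alpha+r_k^{1-\alpha})$.
The product of these factors converges, whence $a_k+\Lambda_k\leq C$. It follows that
the slopes $d\ell_k$ converge with error $O(r_k^\alpha)$. If $\ell_q$ denotes the
linear function of $y$ with the limiting slope, then
\begin{equation}\label{decay}
|d\ell_q|\leq C,\qquad\inf_{c\in\R}\,[f-\ell_q-c]_r\leq Cr^{1+\alpha}
\quad\text{for }r\leq r_0 .
\end{equation}

We now return to the coordinates of the fixed atlas, in which each $X\ell_q$ is a
constant. For small $r$ consider
\[ A_r(q)=\{r/2\leq x\leq r,\ |y-q|\leq r\}\times F . \]
In the variables $(x/r,(y-q)/r,z)$ this is a fixed compact set, and on a fixed
neighbourhood of it the metrics $r^{-2}\ginit$ and their inverses are bounded in $C^1$.
Apply (A) there to $f-\ell_q-c$. By \eqref{decay} and \eqref{coordinates} its rescaled
$C^{1,\alpha}$ norm is at most $Cr^{1+\alpha}$. Scaling back,
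\begin{equation}\label{whitney}
|Xf(p)-X\ell_q|\leq Cr^\alpha,\qquad|Xf(p)-Xf(p')|\leq Cd_M(p,p')^\alpha
\end{equation}
for points $p,p'\in A_r(q)$ of the chart. Away from the edge (A) applies directly. In
particular $Xf$ is bounded.

It remains to compare $Xf$ at two nearby points $p=(x,y,z)$ and $p'=(x',y',z')$ with
$x'\leq x$ small. Let $d$ be the quantity \eqref{distance}. If $d\leq x/2$, both points
lie in $A_x(y)$ and \eqref{whitney} applies. Otherwise $x'\leq x<2d$. Then the first
inequality of \eqref{whitney}, used on $A_x(y)$, on $A_{x'}(y')$, and at the point
$(d,y,z)\in A_d(y)\cap A_d(y')$, bounds each of
\[ |Xf(p)-X\ell_y|,\qquad|Xf(p')-X\ell_{y'}|,\qquad|X\ell_y-X\ell_{y'}| \]
by $Cd^\alpha$. Hence $|Xf(p)-Xf(p')|\leq Cd^\alpha$ in both cases.
\end{proof}

\section{Normalization and uniqueness of the flow}\label{unique-section}

By Theorem \ref{regularity} the function $S_0$ is Lipschitz on $\Mbar$. In this section
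a \emph{solution} is one whose conformal factor is positive and of class
$\Cie{2+\alpha}$ on a compact time interval. We first recall the usual rescaling.

\begin{lemma}\label{rescale}
Solutions $g(t)$ of the unnormalized flow correspond bijectively to solutions
$\widetilde g(\tau)$ of \eqref{NYF} through
\[ \gamma(t)=\Bigl(\frac{\vol(\ginit)}{\vol(g(t))}\Bigr)^{2/m},\qquad
\tau=\int_0^t\gamma,\qquad\widetilde g(\tau)=\gamma(t)\,g(t). \]
\end{lemma}

\begin{proof}
From $\partial_t\vol(g)=-\frac m2\rho(g)\vol(g)$ we get
$\partial_t\gamma=\rho(g)\gamma$. Therefore
\[ \partial_\tau\widetilde g=(\rho(g)-\scal(g))\,g
=(\rho(\widetilde g)-\scal(\widetilde g))\,\widetilde g . \]
The inverse transformation is $\gamma=\exp\int_0^\tau\rho(\widetilde g)$,
$t=\int_0^\tau\gamma^{-1}$, $g=\gamma^{-1}\widetilde g$. In either direction $\rho$ is
$C^{\alpha/2}$ in time, so $\gamma$ is positive and $C^{1+\alpha/2}$. Hence the class
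$\Cie{2+\alpha}$ is preserved.
\end{proof}

\begin{prop}\label{unique}
Two solutions of \eqref{YF}, or two solutions of \eqref{NYF}, agree as long as both
are defined.
\end{prop}

\begin{proof}
By Lemma \ref{rescale} it suffices to consider two solutions $u,v$ of \eqref{YF}. Put
$w=u-v$ and write
\[ u^N-v^N=\beta w,\qquad\beta=N\int_0^1\bigl(su+(1-s)v\bigr)^{N-1}ds . \]
The functions $\beta$, $\beta^{-1}$ and $\partial_t\beta$ are bounded, and
$\partial_t(\beta w)=-\kappa NLw$. Since $\int w\Delta w\leq0$ by Lemma \ref{energy},
\[ \frac d{dt}\int_M\beta w^2=-2\kappa N\int_MwLw-\int_M(\partial_t\beta)\,w^2
\leq C\int_M\beta w^2 . \]
As $w(0)=0$, Gronwall's inequality gives $w=0$.
\end{proof}

\section{Uniform estimates for a regularized flow}\label{uniform-section}

\subsection{The regularized flow and its scalar curvature}
By Proposition \ref{resolvent} and Theorem \ref{regularity}, $J_\vep$ is an order
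preserving contraction of the Banach space $C(\Mbar)$, and $J_\vep1=1$. Hence
\[ \Delta_\vep=\Delta J_\vep=\frac{J_\vep-1}{\vep},\qquad
L_\vep=-\frac{m-1}{\kappa}\,\Delta_\vep+S_0 \]
are bounded operators on $C(\Mbar)$. For $f\in\cD$ the identity
$J_\vep(1-\vep\Delta)f=f$ shows that $\Delta_\vep f=J_\vep\Delta f$. Denoting time
derivatives by primes, consider
\begin{equation}\label{ODE}
u^{N-1}u'=-\kappa L_\vep u,\qquad u(0)=1 .
\end{equation}
The map $u\mapsto u^{1-N}L_\vep u$ is smooth on the open set of positive functions in
$C(\Mbar)$. By the Picard--Lindel\"of theorem, \eqref{ODE} has a maximal positive
solution $u=u_\vep$, which is smooth in $t$. We omit the index $\vep$ on $u$ in this
section, and define $S$, $W$ and a time-dependent operator $\cA$ by
\[ S=u^{-N}L_\vep u,\qquad W=\frac{u''}{u},\qquad
\cA f=\frac{m-1}{\vep\,u^N}\bigl(J_\vep(uf)-fJ_\vep u\bigr). \]
The operator $\cA$ replaces $(m-1)$ times the Laplacian of the evolving metric. If $f$
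attains its maximum at $p\in\Mbar$, on the edge or not, then $uf\leq f(p)u$. Applying
$J_\vep$ we find
\begin{equation}\label{maxprin}
(\cA f)(p)\leq0 .
\end{equation}

\begin{lemma}\label{evolution}
Along \eqref{ODE} we have
\begin{align}
-\kappa L_\vep u'&=u^N(W+\kappa S^2),\label{Lu'}\\
S'&=\cA S+S^2,\label{S'}\\
W'&=\cA W+3SW+\kappa(1-\kappa)S^3 .\label{W'}
\end{align}
The initial values are $S(0)=S_0$ and
$W(0)=\kappa(\kappa-1)S_0^2-\kappa(m-1)J_\vep\Delta S_0$.
\end{lemma}

\begin{proof}
Differentiating \eqref{ODE} once and twice gives
\begin{align*}
u^{N-1}u''+(N-1)u^{N-2}(u')^2&=-\kappa L_\vep u',\\
u^{N-1}u'''+3(N-1)u^{N-2}u'u''+(N-1)(N-2)u^{N-3}(u')^3&=-\kappa L_\vep u''.
\end{align*}
Insert $u'=-\kappa Su$, $u''=Wu$, $u'''=(W'-\kappa SW)u$ and $(N-1)\kappa=1$. The first
line becomes \eqref{Lu'}. By the definition of $\cA$ we have
$-\kappa u^{-N}L_\vep(uf)=\cA f-\kappa Sf$. So after division by $u^N$ the two lines
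read
\begin{align*}
W+\kappa S^2&=-\kappa\cA S+\kappa^2S^2,\\
W'-\kappa SW-3SW-\kappa(1-\kappa)S^3&=\cA W-\kappa SW .
\end{align*}
Since $W=\kappa^2S^2-\kappa S'$, these are \eqref{S'} and \eqref{W'}. At $t=0$ we have
$u=1$ and $\cA=(m-1)\Delta_\vep$, which gives the initial values.
\end{proof}

\subsection{Bounds on $u$ and its first two time derivatives}
Let $s_-=\min S_0$ and $s_+=\max S_0$. Put $T_*=1/s_+$ if $s_+>0$, and $T_*=\infty$
otherwise.

\begin{prop}\label{bounds}
The solution of \eqref{ODE} exists on $[0,T_*)$. There it satisfies
\begin{gather}
\frac{s_-}{1-s_-t}\leq S\leq\frac{s_+}{1-s_+t},\qquad
(1-s_+t)^\kappa\leq u\leq(1-s_-t)^\kappa,\label{Su-bound}\\
|W|\leq\frac{C\,(1+t)}{(1-s_+t)^3},\label{W-bound}
\end{gather}
where $C$ depends only on $m$ and $\|S_0\|_{\cD}$.
\end{prop}

\begin{proof}
We differentiate extrema as in \cite{Hamilton}. The function $S_{\max}(t)=\max S(t)$ is
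locally Lipschitz. Suppose it is differentiable at $t>0$, and let $p$ be a maximum point
of $S(t)$. Then $S_{\max}-S(p,\cdot)$ has a minimum at $t$, so
$S_{\max}'(t)=S'(p,t)$. The minimum is treated alike. By \eqref{S'} and
\eqref{maxprin}, for almost every $t$,
\begin{equation}\label{riccati}
S_{\max}'\leq S_{\max}^2,\qquad S_{\min}'\geq S_{\min}^2 .
\end{equation}
This gives the bounds on $S$ for all $t<T_*$ at which $u$ is defined. The bounds on $u$
follow by integrating $(\log u)'=-\kappa S$. If the maximal existence time were less
than $T_*$, then $\log u$ would have bounded derivative, hence a limit in $C(\Mbar)$ at
that time, and the solution would extend further.

In the same way \eqref{W'} and \eqref{maxprin}, applied to $\pm W$, show that
$\omega(t)=\|W(t)\|_\infty$ satisfies
\begin{equation}\label{omega}
\omega'\leq3S_{\max}\,\omega+C\|S\|_\infty^3
\end{equation}
almost everywhere. By \eqref{Su-bound} we have $(1-s_+t)S_{\max}\leq s_+$ and
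$(1-s_+t)\|S\|_\infty\leq\|S_0\|_\infty$. Hence $((1-s_+t)^3\omega)'\leq C$. Finally
$\omega(0)\leq C$, because $\|J_\vep\Delta S_0\|_\infty\leq\|\Delta S_0\|_\infty$.
\end{proof}

\section{Short-time and long-time existence}\label{existence-section}

\begin{thm}\label{existence}
Equation \eqref{YF} has a positive solution $u$ on $[0,T_*)$, which belongs to
$\Cie{2+\alpha}(M\times[0,T])$ for every $T<T_*$. If $S_0<0$, then $T_*=\infty$, and
$u$ and its scalar curvature $S$ satisfy
\begin{equation}\label{large-time}
|(1+t)S+1|\leq\frac C{1+t},\qquad\|\partial_tu\|_{\cD}\leq C(1+t)^{\kappa-1}.
\end{equation}
\end{thm}

\begin{proof}
Fix $T<T_*$. By Proposition \ref{bounds} the functions $u_\vep$, $1/u_\vep$, $u_\vep'$
and $u_\vep''$ are bounded on $[0,T]$ independently of $\vep$. By \eqref{ODE} and
\eqref{Lu'}, so are $\Delta_\vep u_\vep$ and $\Delta_\vep u_\vep'$. Thus
$v_\vep=J_\vep u_\vep$ satisfies
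\begin{equation}\label{v-bound}
\|v_\vep\|_{\cD}+\|v_\vep'\|_{\cD}+\|v_\vep''\|_\infty\leq C\quad\text{on }[0,T].
\end{equation}
By Theorem \ref{regularity}, $v_\vep$ and $v_\vep'$ are uniformly Lipschitz on
$\Mbar\times[0,T]$. The Arzel\`a--Ascoli theorem and a diagonal argument give a sequence
$\vep\to0$ along which, for every $T<T_*$, they converge uniformly to Lipschitz
functions $u$ and $\partial_tu$. Since $v_\vep-u_\vep=\vep\Delta v_\vep$, the functions
$u_\vep$ and $u_\vep'$ have the same limits. In particular $u>0$ and $u(0)=1$. Equation
\eqref{ODE} says that
$(m-1)\Delta v_\vep=u_\vep^{N-1}u_\vep'+\kappa S_0u_\vep$, so in the limit
\[ (m-1)\Delta u=u^{N-1}\partial_tu+\kappa S_0u . \]
This is \eqref{YF}, and it shows that $\Delta u$ is Lipschitz on $\Mbar\times[0,T]$ as
well. Finally, \eqref{v-bound} and Theorem \ref{regularity} give
$\|u(t)-u(t')\|_{1+\alpha}\leq C|t-t'|$, so $Xu\in\Cie{\alpha}(M\times[0,T])$.
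Therefore $u\in\Cie{2+\alpha}(M\times[0,T])$.

Now let $s_+<0$. The bounds \eqref{Su-bound} pass to the limit, and the first part of
\eqref{large-time} follows from $\frac{(1+t)s}{1-st}+1=\frac{1+s}{1-st}$. For the
regularized flows, Proposition \ref{bounds} gives $u_\vep\leq C(1+t)^\kappa$ and
$|W|+S^2\leq C(1+t)^{-2}$. By \eqref{Lu'} and $\kappa N=\kappa+1$, both $u_\vep'$ and
$L_\vep u_\vep'$ are then bounded by $C(1+t)^{\kappa-1}$. The same bound follows for
$\|v_\vep'\|_{\cD}$, and it passes to the limit.
\end{proof}

Together with Lemma \ref{rescale} and Proposition \ref{unique}, this proves
Theorem \ref{main}\,(i).

\section{Convergence to constant scalar curvature}\label{convergence-section}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(ii)}]
The metric $\hat g=g(t)/(1+t)$ has conformal factor $\hat u=(1+t)^{-\kappa}u$ and
scalar curvature $\hat S=(1+t)S$. By \eqref{large-time}, uniformly on $\Mbar$ as
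$t\to\infty$,
\[ \hat S=-1+O(t^{-1}),\qquad
\partial_t\log\hat u=-\kappa\,\frac{\hat S+1}{1+t}=O(t^{-2}). \]
Hence $\hat u=u_\infty+O(t^{-1})$ for a positive function $u_\infty\in C(\Mbar)$, and
$L\hat u=\hat S\hat u^N=-u_\infty^N+O(t^{-1})$. It follows that
\[ Lu_\infty=-u_\infty^N,\qquad\|\hat u-u_\infty\|_{\cD}=O(t^{-1}). \]
So $g_\infty=u_\infty^{1/\kappa}\ginit$ has scalar curvature $-1$, and
$\|\hat u-u_\infty\|_{1+\alpha}=O(t^{-1})$ by Theorem \ref{regularity}.

By \eqref{large-time}, the function
$\hat S\hat u=-\kappa^{-1}(1+t)^{1-\kappa}\partial_tu$ stays bounded in $\cD$.
Theorem \ref{regularity} therefore bounds the Lipschitz constant of
\[ \Delta\hat u=\frac{\kappa}{m-1}\bigl(S_0\hat u-(\hat S\hat u)\,\hat u^{N-1}\bigr) \]
independently of $t$, and so also that of its uniform limit $\Delta u_\infty$. A
function of size $O(t^{-1})$ with bounded Lipschitz constant has $\Cie{\alpha}(M)$ norm
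$O(t^{\alpha-1})$. Applying this to $\Delta(\hat u-u_\infty)$, we obtain
\[ \|\hat u(t)-u_\infty\|_{2+\alpha}=O(t^{\alpha-1})\quad\text{in }\Cie{2+\alpha}(M). \]

It remains to normalize. In Lemma \ref{rescale} we have $\gamma(t)=c(t)/(1+t)$, where
\[ c(t)=\bigl(\vol(\ginit)/\vol(\hat g)\bigr)^{2/m}=c_\infty+O(t^{-1}),
\qquad c_\infty>0 . \]
Thus $\tau=c_\infty\log(1+t)+O(1)$, and the normalized flow is defined for all
$\tau\geq0$. Its conformal factor $\widetilde u=c(t)^\kappa\hat u$ converges to
$c_\infty^\kappa u_\infty$ in $\Cie{2+\alpha}(M)$, with error
$O(e^{-(1-\alpha)\tau/c_\infty})$. The limit metric $c_\infty g_\infty$ has scalar
curvature $-1/c_\infty$.
\end{proof}

\begin{remark}\label{weak-sign}
Part (ii) also holds if $S_0<0$ on $M$ but $S_0$ vanishes somewhere on the edge. For
this extension we use classical parabolic theory in the smooth part. Here $s_+=0$, so
$T_*=\infty$ and $S\leq0$. We claim that $S(1)<0$ on $\Mbar$.

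By interior regularity $u$ is smooth on $M\times(0,1]$. Differentiating \eqref{YF}
shows that, for large $K$, the function $Z=e^{Kt}\partial_tu\geq0$ satisfies
$\partial_tZ\geq a\Delta Z$ there, with $a=(m-1)u^{1-N}$. The strong maximum principle
gives $Z>0$ on $M\times[0,1]$. Let $G=\log(1/x)-\sqrt x$. By \eqref{coordinates} and
$|dx|^2=1+O(x)$, there is $x_0>0$ such that $G>0$, $\Delta G\leq0$ and
$a\Delta(x^2)\geq2x_0^2$ for $x\leq x_0$. For $\eta,\eta'>0$ the function
\[ Z+\eta'G-\eta\,\bigl(x^2-x_0^2+2x_0^2\,t\bigr) \]
is then a supersolution on $\{0<x\leq x_0\}\times[0,1]$. It is non-negative at $t=0$
and near $x=0$, and also at $x=x_0$ for a small $\eta$ independent of $\eta'$. So it is
non-negative throughout. Letting $\eta'\to0$ gives $Z(1)\geq\eta x_0^2$ near the edge,
which proves the claim.

By uniform convergence, the regularized flows in the proof of Theorem \ref{existence}
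satisfy $S(1)\leq-c<0$ for small $\vep$ in the chosen sequence. Integrating
\eqref{riccati} and \eqref{omega} from $t=1$ instead of $t=0$ gives
\eqref{large-time} again, and the proof of convergence is unchanged.
\end{remark}

\end{document}
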